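\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\GT}{\operatorname{GT}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title[Monotone trapezoids]{A weighted operator formula for monotone trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an operator formula for a multivariate generating function of monotone trapezoids with prescribed bottom row and free top row. It is a common generalization of Fischer's formula for monotone triangles, of its refinement by Fischer and Schreier-Aigner, and of the unweighted enumeration of trapezoids by Fischer and H\"ongesberg. We also find generators for the ideal of all differential operators with constant coefficients that annihilate the number of trapezoids, and a monomial basis of the quotient.
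\end{abstract}

\maketitle

\section{Introduction}

Let $0 \le h \le n$. An $(h,n)$ {\it Gelfand--Tsetlin trapezoid} is an array of integers with weakly increasing rows $0,1,\ldots,h$, numbered from the top, such that row $a$ has $n-h+a$ entries and every entry above the bottom row lies weakly between its southwest and its southeast neighbour. It is a {\it monotone trapezoid} if all rows increase strictly. Here is a $(2,4)$ monotone trapezoid.
\begin{equation}
\label{example}
\begin{array}{ccccccc}
 & &2& &5& & \\
 &1& &4& &5& \\
1& &3& &5& &6
\end{array}
\end{equation}
For $h=n$ the top row is empty, and the remaining rows form a {\it monotone triangle}. Monotone triangles with bottom row $(1,2,\ldots,n)$ encode $n \times n$ alternating sign matrices \cite{mrr}, which were first counted by Zeilberger \cite{zeilberger} and Kuperberg \cite{kuperberg}.

Write $\kk=(k_1,\ldots,k_n)$, let $E_i$ be the operator that replaces $k_i$ by $k_i+1$, and put $\Delta_i=E_i-\id$. Fischer \cite{fischer06} proved that the number of monotone triangles with bottom row $\kk$ is
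\begin{equation}
\label{original}
\prod_{1 \le i<j \le n} \left(\id+E_j^{-1}\Delta_i\Delta_j\right) \prod_{1 \le i<j \le n} \frac{k_j-k_i+j-i}{j-i}.
\end{equation}
This theorem has since been extended in two directions. The first adds weights while keeping the triangular shape: Fischer \cite{fischer10} kept track of the $-1$s of the matrix, and Fischer and Schreier-Aigner \cite{fsa} introduced one variable for each row. Their polynomials are closely related to the spin Hall--Littlewood functions of \cite{bp}, see \cite{fg}. The second direction changes the shape and has no weights: Fischer and H\"ongesberg \cite{fh} obtained the number of monotone trapezoids with given bottom row from the number of Gelfand--Tsetlin trapezoids, which is a Pfaffian. They discovered that this requires an additional ``hidden'' operator, which they construct from a solution of a functional equation for power series. Our main theorem contains both extensions, and it has a further statistic on the top row.

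We use the weight of \cite{fsa}. Consider a trapezoid, and let $\Sigma_a$ be the sum of row $a$. If the trapezoid is monotone, let $r_a$ and $\ell_a$ count the entries of row $a-1$ that are equal to their southeast and to their southwest neighbour, respectively. The other entries of row $a-1$ are called {\it special}, and $s_a$ is their number. (In the triangular case, special entries correspond to the $-1$s.) Let $\omega$ be a function on $\mathbb{Z}$ of period $2$. We set
\begin{align*}
\GT_h(\kk;\omega) &= \sum \ \prod_{l \text{ in row } 0} \omega(l) \ \prod_{a=1}^h X_a^{\Sigma_a-\Sigma_{a-1}},\\
\MT_h(\kk;\omega) &= \sum \ \prod_{l \text{ in row } 0} \omega(l) \ \prod_{a=1}^h X_a^{\Sigma_a-\Sigma_{a-1}} (uX_a)^{r_a} (uX_a^{-1})^{\ell_a} (uX_a+uX_a^{-1}+w)^{s_a},
\end{align*}
where the sums are over all $(h,n)$ Gelfand--Tsetlin trapezoids and over all $(h,n)$ monotone trapezoids with bottom row $\kk$, respectively. Thus \eqref{example} contributes
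$$
\omega(2)\,\omega(5)\, u^3 X_1^4 X_2^3 \,(uX_1+uX_1^{-1}+w)(uX_2+uX_2^{-1}+w)
$$
to the second sum. It is convenient, and no restriction, to write $u=pq$ and $w=p^2+q^2$. Define $\varphi(Y)=p+qY$, $A(Y,Z)=u(Y+Z)+wYZ$ and
\begin{equation}
\label{hidden}
H(Y_1,\ldots,Y_n)=\frac{\prod\limits_{i=1}^n \Big( \varphi(Y_i) \prod\limits_{a=1}^h A(Y_i,X_a) \Big)}{\prod\limits_{1 \le i \le j \le n} A(Y_i,Y_j) \ \prod\limits_{a=1}^h \varphi(X_a) \prod\limits_{1 \le a<b \le h} A(X_a,X_b)}.
\end{equation}

\begin{theo}
\label{main}
Let $0 \le h \le n$ and $\widetilde{\omega}(l)=p\,\omega(l)+q\,\omega(l+1)$. For $k_1<\dots<k_n$ we have
$$
\MT_h(\kk;\omega)=\left( \prod_{1 \le i<j \le n} \left(uE_i+uE_j^{-1}+wE_iE_j^{-1}\right) \right) H(E_1,\ldots,E_n) \, \GT_h(\kk;\widetilde{\omega}).
$$
\end{theo}

Some words on how to read this are in order. We shall see in Theorem~\ref{sum} that $\GT_h(\kk;\widetilde{\omega})$ is an explicit linear combination of exponentials $Y_1^{k_1}\cdots Y_n^{k_n}$ with $Y_i \in \{\pm 1,X_1^{\pm 1},\ldots,X_h^{\pm 1}\}$. The operators are applied to this expression, and $E_i$ multiplies such an exponential by $Y_i$. Once the denominator of $H$ has been moved to the other side, all parameters can be specialized. For $h=n$ the operator $H(E_1,\ldots,E_n)$ acts trivially, and we are left with the formula of \cite{fsa}. (That formula has separate parameters for $r_a$ and $\ell_a$. One of them can be scaled away, see Section~\ref{further}.)

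The following special case involves only polynomials in $\kk$. Let $\GT_h(\kk)$ be the polynomial that counts $(h,n)$ Gelfand--Tsetlin trapezoids with bottom row $\kk$. Let $\MT^Q_h(\kk)$ be the polynomial that counts the monotone ones, with a weight $Q$ for each special entry.

\begin{cor}
\label{Qenum}
Let $Q \not= 0$ and $\sigma(1-\sigma)=1/Q$. Then $\MT^Q_h(\kk)$ is equal to
\begin{multline*}
Q^{\,n-h-\binom{h}{2}} \prod_{1 \le i<j \le n} \left(E_i+E_j^{-1}+(Q-2)E_iE_j^{-1}\right) \\
\times \frac{\prod\limits_{i=1}^n (\id+\sigma\Delta_i)\,(\id+(Q-1)E_i)^h}{\prod\limits_{1 \le i \le j \le n} \left(E_i+E_j+(Q-2)E_iE_j\right)} \, \GT_h(\kk).
\end{multline*}
In particular, with $\sigma=\exp(\pi \sqrt{-1}/3)$, the number of $(h,n)$ monotone trapezoids with bottom row $\kk$ is
\begin{equation}
\label{plain}
\prod_{1 \le i<j \le n} \left(\id+E_j^{-1}\Delta_i\Delta_j\right) \ \frac{\prod_{i=1}^n (\id+\sigma\Delta_i)}{\prod_{1 \le i \le j \le n} (\id-\Delta_i\Delta_j)} \, \GT_h(\kk).
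\end{equation}
\end{cor}

For $h=n$, formula \eqref{plain} is \eqref{original}. For general $h$ it is a version of the theorem of \cite{fh}, where the factor $\id-\Delta_i\Delta_j$ and the sixth root of unity already occur. To our knowledge, no operator formula was available for trapezoids with $Q \not= 1$, with row variables, or with non-constant $\omega$.

\medskip

The operator in \eqref{plain} is not unique, since we may add to it any operator that annihilates $\GT_h(\kk)$. For $h=n$ these annihilators form the ideal that defines the coinvariant algebra of the symmetric group. Fischer and H\"ongesberg \cite{fh} raised the problem of describing the ideal for general $h$, and our second theorem solves it. Let $e_j$ be the elementary symmetric polynomials, let $\partial_i=\partial/\partial k_i=\log(\id+\Delta_i)$, and define $\gamma_r$ by
$$
\sum_{r \ge 0} \gamma_r(x_1,\ldots,x_i)\, z^r=\prod_{j=1}^i \frac{1+zx_j}{1-zx_j}.
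$$

\begin{theo}
\label{ideal}
Let $0 \le h \le n$ and $Q \not= 0$. Let $J \subseteq \mathbb{C}[x_1,\ldots,x_n]$ be the ideal generated by
$$
e_j(x_1,\ldots,x_n) \quad (j \text{ odd or } j>n-h) \qquad \text{and} \qquad \gamma_{h+1}(x_1,\ldots,x_i) \quad (1 \le i<n).
$$
Then $R(\partial_1,\ldots,\partial_n)\GT_h(\kk)=0$ if and only if $R \in J$, and the same is true for $\MT_h^Q(\kk)$. The dimension of $\mathbb{C}[x_1,\ldots,x_n]/J$ is
\begin{equation}
\label{dim}
2^{-h}\sum_{j=0}^h (-1)^j \binom{h}{j} (h+1-2j)^n.
\end{equation}
\end{theo}

A monomial basis of the quotient is given in Section~\ref{annihilator}. A conjectural list of generators, in terms of the $\Delta_i$, is proposed in \cite{fh}. We have not compared the two lists, and so we make no claim about that conjecture in its literal form.

The proof of Theorem~\ref{main} proceeds as follows. We apply the recursion of \cite{fischer06,fsa} to exponentials and record the result as a product of $n$ matrices of size $2^h$. Two relations among these matrices show that almost all new exponentials cancel and that each remaining coefficient is a product. The operator is then found by dividing the coefficients for monotone trapezoids by those for Gelfand--Tsetlin trapezoids. Two of the ideas come from mathematical physics. Writing a Bethe ansatz sum as a product of matrices with exchange relations is the point of view of Alcaraz and Lazo \cite{al}. Pairs of reciprocal exponentials, which are all that survives from the free top row, are characteristic of integrable boundary states \cite{gz,ppv}. The proof of Theorem~\ref{ideal} uses two devices of Garsia and Procesi \cite{gp}, namely a finite point set and the filtration by powers of the last variable.

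\section{The recursion}

In order to treat both kinds of trapezoids at once, we introduce another parameter $t$. Put $v_{00}=t$, $v_{01}=v_{10}=u$, $v_{11}=w$, and
\begin{gather*}
V(Y,Z)=\sum_{\alpha,\beta \in \{0,1\}} v_{\alpha\beta}\, Y^{-\alpha}Z^{\beta}=t+uZ+uY^{-1}+wY^{-1}Z,\\
U(Y,Z)=Y\,V(Y,Z), \qquad f(Y,Z)=\frac{U(Y,Z)}{Y-Z}.
\end{gather*}
Since $v_{01}=v_{10}$, we have
\begin{equation}
\label{reflect}
f(Z^{-1},Y^{-1})=f(Y,Z).
\end{equation}
As in \cite{fischer06}, sums are extended by $\sum_{a}^{a-1}=0$ and $\sum_a^b=-\sum_{b+1}^{a-1}$ for $b<a-1$. For a function $B$ on $\mathbb{Z}^{n-1}$ we define a function on $\mathbb{Z}^n$ by
\begin{multline*}
(T_X B)(\kk)=\sum_{\alpha,\beta \in \{0,1\}^n} \ \prod_{i=1}^n v_{\alpha_i\beta_i} X^{k_i-\alpha_i+\beta_i} \\
\times \sum_{l_1=k_1+\beta_1}^{k_2-\alpha_2} \cdots \sum_{l_{n-1}=k_{n-1}+\beta_{n-1}}^{k_n-\alpha_n} X^{-l_1-\dots-l_{n-1}} B(l_1,\ldots,l_{n-1}).
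\end{multline*}
This is the recursion of \cite{fsa}. Let $F_0(l_1,\ldots,l_{n-h})=\prod_i \omega(l_i)$ and $F_a=T_{X_a}F_{a-1}$. For each $\kk \in \mathbb{Z}^n$, the value $F_h(\kk)$ is a polynomial in $t,u,w,\omega(0),\omega(1)$ and the $X_a^{\pm 1}$.

\begin{lem}
\label{meaning}
If $(t,u,w)=(1,0,0)$ and $\kk$ increases weakly, then $F_h(\kk)=\GT_h(\kk;\omega)$. If $t=0$ and $\kk$ increases strictly, then $F_h(\kk)=\MT_h(\kk;\omega)\prod_{a=1}^h V(X_a,X_a)$.
\end{lem}

{\it Proof.} The first assertion is clear. In the second case, every upper limit in $T_X$ is at least the lower limit minus one, so all sums are ordinary sums. Fix $l_1,\ldots,l_{n-1}$ with $k_i \le l_i \le k_{i+1}$. The pairs $(\alpha_i,\beta_i)$ can then be chosen independently, subject only to $\alpha_i=0$ if $l_{i-1}=k_i$ and to $\beta_i=0$ if $l_i=k_i$. Hence the sum of $v_{\alpha_i\beta_i}X^{\beta_i-\alpha_i}$ is $0$ if both equalities hold, $uX$ if only the first holds, $uX^{-1}$ if only the second holds, and $V(X,X)$ otherwise. The value $0$ removes exactly the rows that are not strictly increasing. For any other row, $V(X,X)$ occurs once more often than there are special entries. Now use induction on $h$. \qed

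\medskip

From now on $\GT_h(\kk;\omega)$ denotes the extension to $\mathbb{Z}^n$ provided by this lemma.

\begin{lem}
\label{exponential}
Suppose $Y_1,\ldots,Y_{n-1}$ are different from $X$. The image of $Y_1^{l_1}\cdots Y_{n-1}^{l_{n-1}}$ under $T_X$ is a sum over all $(\tau_0,\ldots,\tau_n) \in \{L,R\}^{n+1}$ with $\tau_0=L$ and $\tau_n=R$. Each summand is a product of $n$ factors, and the $i$-th factor depends on $(\tau_{i-1},\tau_i)$ as follows:
\begin{align*}
(L,L)&: \ f(X,Y_i)\,Y_i^{k_i}, & (L,R)&: \ V(X,X)\,X^{k_i},\\
(R,R)&: \ f(Y_{i-1},X)\,Y_{i-1}^{k_i}, & (R,L)&: \ \frac{X\,U(Y_{i-1},Y_i)}{(Y_{i-1}-X)(X-Y_i)} \left(\frac{Y_{i-1}Y_i}{X}\right)^{k_i}.
\end{align*}
\end{lem}

{\it Proof.} For all integers $a,b$ we have
$$
\sum_{l=a}^b (Y/X)^l=\frac{X}{X-Y}\,(Y/X)^a+\frac{Y}{Y-X}\,(Y/X)^b.
$$
Apply this to the sum over $l_i$, and let $\tau_i=L$ or $\tau_i=R$ according to whether the first or the second term is chosen. Collect the factors that involve $k_i$, $\alpha_i$ and $\beta_i$. In the case $(R,L)$, for example, they are
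$$
v_{\alpha_i\beta_i} X^{k_i-\alpha_i+\beta_i} \cdot \frac{Y_{i-1}}{Y_{i-1}-X}\left(\frac{Y_{i-1}}{X}\right)^{k_i-\alpha_i} \cdot \frac{X}{X-Y_i}\left(\frac{Y_i}{X}\right)^{k_i+\beta_i},
$$
and summing over $\alpha_i,\beta_i$ gives the stated factor. In the other three cases one or both of the last two factors of this product are absent. \qed

\section{Matrices related to the recursion}
\label{matrices}

The factors of type $(R,L)$ produce new exponentials in every step of the recursion. In this section we define the matrices that will control them. Throughout, $X,X_1,X_2,\ldots$ are indeterminates, and we abbreviate $x=X+X^{-1}$. Write $\omega(l)=c_1+c_{-1}(-1)^l$, and put
$$
\kappa(X)=\sum_{\epsilon=\pm 1} \frac{U(\epsilon,\epsilon)\,c_\epsilon^2}{2\epsilon-x}, \qquad g(X,Z)=f(X,Z)\,f(X^{-1},Z).
$$
The {\it letters} are $1$ and $-1$, which have {\it level} $0$, and $X_b$ and $X_b^{-1}$, which have level $b$, for $1 \le b \le h$. A {\it state} is a sequence $\xi=(\xi_1,\ldots,\xi_h)$ with $\xi_a \in \{X_a^{-1},X_a\}$. For a letter $Y$ of level less than $a$, let
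$$
\lambda(Y,X_a)=f(Y,X_a), \qquad \lambda(Y,X_a^{-1})=f(X_a,Y).
$$
By \eqref{reflect},
\begin{equation}
\label{lambdapair}
\lambda(Y,\xi_a)\,\lambda(Y^{-1},\xi_a)=g(Y,\xi_a).
\end{equation}

With each letter $Y$, of level $b$ say, we associate a matrix $M_Y$ whose rows and columns are indexed by the states. If $b=0$, it is diagonal. If $b \ge 1$, row $\xi$ is zero unless $\xi_b=Y^{-1}$, and then its only entry is in the column obtained from $\xi$ by changing $\xi_b$ to $Y$. In either case the entry in row $\xi$ is
\begin{equation}
\label{entry}
\prod_{a=b+1}^h \lambda(Y,\xi_a) \cdot
\begin{cases}
c_Y & \text{if } Y=\pm 1,\\
V(X_b,X_b) & \text{if } Y=X_b,\\
\kappa(X_b)\prod_{a=1}^{b-1} g(X_b,\xi_a) & \text{if } Y=X_b^{-1}.
\end{cases}
\end{equation}
Finally, $D_h(X)$ is the diagonal matrix with entries $\kappa(X)\prod_{a=1}^h g(X,\xi_a)$.

These matrices have a recursive structure. Let a prime mark the matrices for $h-1$. Group the states according to whether $\xi_h=X_h^{-1}$ (block $L$, listed first) or $\xi_h=X_h$ (block $R$). For $Y$ of level less than $h$ we then have
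\begin{equation}
\label{blocks}
\begin{gathered}
M_Y=\begin{pmatrix} f(X_h,Y)M'_Y & 0\\ 0 & f(Y,X_h)M'_Y \end{pmatrix},\\
M_{X_h}=\begin{pmatrix} 0 & V(X_h,X_h)\,I\\ 0&0 \end{pmatrix}, \qquad
M_{X_h^{-1}}=\begin{pmatrix} 0&0\\ D_{h-1}(X_h)&0 \end{pmatrix}.
\end{gathered}
\end{equation}

\section{The fundamental lemma}

\begin{lem}
\label{fund}
For all letters $Y,Z$ with $YZ \not= 1$ we have
\begin{equation}
\label{exchange}
U(Y,Z)\,M_YM_Z+U(Z,Y)\,M_ZM_Y=0.
\end{equation}
Moreover, summing over all letters $Y$,
\begin{equation}
\label{contract}
\sum_Y \frac{U(Y,Y^{-1})}{Y+Y^{-1}-x}\,M_YM_{Y^{-1}}=D_h(X).
\end{equation}
\end{lem}

{\it Proof.} If $Y=Z$ in \eqref{exchange}, then $Y$ has positive level and $M_Y^2=0$. For $Y \not= Z$ the relation can be written as
\begin{equation}
\label{exchange2}
f(Y,Z)\,M_YM_Z=f(Z,Y)\,M_ZM_Y,
\end{equation}
and we prove it by induction on $h$. For $h=0$ it says that $f(1,-1)=f(-1,1)$, and both sides equal $(t-w)/2$. Let $h \ge 1$. If $Y$ and $Z$ have level less than $h$, the relation follows from \eqref{blocks} and the induction hypothesis. By symmetry, it remains to consider $Y$ of level less than $h$ and $Z=X_h^{\pm 1}$.

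For $Z=X_h$, the only non-zero block on either side of \eqref{exchange2} is
$$
f(Y,X_h)f(X_h,Y)V(X_h,X_h)\,M'_Y.
$$
For $Z=X_h^{-1}$, note that $f(Y,X_h^{-1})f(Y,X_h)=g(X_h,Y^{-1})$ by \eqref{reflect}. So we have to show that
$$
g(X_h,Y^{-1})\,M'_Y\,D_{h-1}(X_h)=g(X_h,Y)\,D_{h-1}(X_h)\,M'_Y.
$$
This is trivial for $Y=\pm 1$. Otherwise it holds because, at a non-zero entry of $M'_Y$, the row state and the column state differ in exactly one coordinate, which is $Y^{-1}$ in the former and $Y$ in the latter.

Both sides of \eqref{contract} are diagonal, so we fix a state $\xi$ and compare the entries at $(\xi,\xi)$. We have
$$
g(X,\xi_a)=\frac{U(X,\xi_a)\,U(X^{-1},\xi_a)}{\xi_a\,(X_a+X_a^{-1}-x)},
$$
and the numerator is a polynomial in $x$ of degree at most one. Therefore the entry of $D_h(X)$ is a rational function of $x$ that vanishes at infinity and has at most simple poles, at $\pm 2$ and at the points $X_b+X_b^{-1}$. We claim that the left-hand side of \eqref{contract} is its partial fraction expansion.

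In this expansion, the coefficient of $1/(2\epsilon-x)$ is $U(\epsilon,\epsilon)\,c_\epsilon^2\prod_a g(\epsilon,\xi_a)$. By \eqref{lambdapair}, this is the entry of $U(\epsilon,\epsilon)M_\epsilon^2$. Since $U(\xi_b,\xi_b)/\xi_b=V(X_b,X_b)$, the coefficient of $1/(X_b+X_b^{-1}-x)$ is
$$
U(\xi_b^{-1},\xi_b)\,V(X_b,X_b)\,\kappa(X_b)\prod_{a \not= b} g(X_b,\xi_a).
$$
Of the two letters of level $b$, only $Y=\xi_b^{-1}$ contributes to the left-hand side of \eqref{contract}. By \eqref{entry} and \eqref{lambdapair}, the entry of $U(Y,Y^{-1})M_YM_{Y^{-1}}$ for this letter is the same product. \qed

\medskip

Call a word $\mathbf{Y}=(Y_1,\ldots,Y_n)$ {\it admissible} if, for each $b \in \{1,\ldots,h\}$, its letters of level $b$ read $X_b,X_b^{-1},X_b,\ldots,X_b^{-1},X_b$ from left to right. (A single $X_b$ is allowed.) Let $c(\mathbf{Y})$ be the entry of $M_{Y_1}\cdots M_{Y_n}$ in row $(X_1^{-1},\ldots,X_h^{-1})$ and column $(X_1,\ldots,X_h)$. It vanishes unless $\mathbf{Y}$ is admissible. For an admissible word the intermediate states are forced, so that $c(\mathbf{Y})$ is a product of $n$ entries \eqref{entry}.

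\begin{theo}
\label{sum}
For all $\kk \in \mathbb{Z}^n$ we have
$$
F_h(\kk)=\sum_{\mathbf{Y} \text{ admissible}} c(\mathbf{Y})\,Y_1^{k_1}\cdots Y_n^{k_n}.
$$
\end{theo}

{\it Proof.} Put $M(k)=\sum_Y Y^k M_Y$. The assertion is that $F_h(\kk)$ is the indicated entry of $M(k_1)\cdots M(k_n)$. For $h=0$ we have $M(k)=\omega(k)$, and there is nothing to prove.

Let $h \ge 1$ and $X=X_h$. Expand $F_{h-1}$ by the induction hypothesis and apply Lemma~\ref{exponential}. For fixed $(\tau_0,\ldots,\tau_n)$, each of $Y_1,\ldots,Y_{n-1}$ occurs in exactly one of the $n$ factors, and they occur in their natural order. So the sum over the letters is an entry of a product of $n$ matrices. If $(\tau_{i-1},\tau_i) \not= (R,L)$, the $i$-th matrix is the block $(\tau_{i-1},\tau_i)$ of $M(k_i)$, by \eqref{blocks}. In the case $(R,L)$ it is
$$
\sum_{Y,Z} \frac{X\,U(Y,Z)}{(Y-X)(X-Z)} \left(\frac{YZ}{X}\right)^{k_i} M'_YM'_Z.
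$$
The denominator is symmetric in $Y$ and $Z$, and so the terms with $YZ \not= 1$ cancel by \eqref{exchange}. As $(Y-X)(X-Y^{-1})=X(Y+Y^{-1}-x)$, the other terms add up to $X^{-k_i}D_{h-1}(X)$ by \eqref{contract}. This is the block $(R,L)$ of $M(k_i)$. Summing over $\tau_1,\ldots,\tau_{n-1}$ amounts to multiplying the block matrices. \qed

\medskip

For $h=n$ the admissible words are the permutations of $X_1,\ldots,X_n$, and Theorem~\ref{sum} becomes the antisymmetrizer formula of \cite{fsa}.

\section{Proof of the main theorem}
\label{proof}

It costs nothing to keep the parameter $t$. Let $p,q,t,c_1,c_{-1}$ be indeterminates, let $u=pq$ and $w=p^2+q^2-t$, and define $H$ by \eqref{hidden} with
$$
A(Y,Z)=V(Y^{-1},Z)=t+u(Y+Z)+wYZ.
$$
This polynomial is symmetric, and
\begin{equation}
\label{phi}
\varphi(Y)\,\varphi(Y^{-1})=V(Y,Y)=A(Y,Y^{-1}).
\end{equation}
We prove that, for all $\kk \in \mathbb{Z}^n$,
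\begin{equation}
\label{general}
F_h(\kk)=\prod_{a=1}^h V(X_a,X_a) \prod_{1 \le i<j \le n} V(E_j,E_i) \ H(E_1,\ldots,E_n)\,\GT_h(\kk;\widetilde{\omega}).
\end{equation}
No denominator vanishes at $t=0$, and by Lemma~\ref{meaning} this case is Theorem~\ref{main}.

Let a tilde mark the quantities of Section~\ref{matrices} that belong to $\GT_h(\kk;\widetilde{\omega})$. Then $\widetilde{V}=1$, $f=V\widetilde{f}$ and $\widetilde{c}_\epsilon=\varphi(\epsilon)c_\epsilon$. Since $U(\epsilon,\epsilon)=\epsilon\,\varphi(\epsilon)^2$ by \eqref{phi}, we have $\widetilde{\kappa}=\kappa$. By Theorem~\ref{sum}, it is enough to show that
\begin{equation}
\label{ratio}
\frac{c(\mathbf{Y})}{\widetilde{c}(\mathbf{Y})}=\prod_{a=1}^h V(X_a,X_a) \prod_{1 \le i<j \le n} V(Y_j,Y_i) \ H(\mathbf{Y})
\end{equation}
for every admissible word.

Suppose we replace two adjacent letters $Y,Z$ of different levels by $Z,Y$. The word remains admissible. By \eqref{exchange2}, the left-hand side of \eqref{ratio} is multiplied by $V(Y,Z)/V(Z,Y)$. So is the right-hand side, because $H$ is symmetric. We may therefore assume that the levels in $\mathbf{Y}$ increase weakly.

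When a letter of level $b$ is read in such a word, the current state has $\xi_a=X_a$ for $a<b$ and $\xi_a=X_a^{-1}$ for $a>b$. Let $n_b$ be the number of letters $X_b^{-1}$. By \eqref{entry}, the left-hand side of \eqref{ratio} is
\begin{multline}
\label{sorted}
\prod_{i:\,Y_i=\pm 1} \frac{1}{\varphi(Y_i)} \ \prod_{i=1}^n \ \prod_{a>\operatorname{level}(Y_i)} V(X_a,Y_i) \\
\times \prod_{b=1}^h V(X_b,X_b)^{n_b+1} \prod_{1 \le a<b \le h} \left(V(X_b,X_a)\,V(X_b^{-1},X_a)\right)^{n_b}.
\end{multline}

Now we evaluate the right-hand side. For $a \ge 1$, call the first letter of level $a$ a {\it leader}; it is equal to $X_a$. Let $Z_1,\ldots,Z_{n-h}$ be the other letters. Cancelling the factors of \eqref{hidden} that involve leaders gives
\begin{equation}
\label{reduced}
H(\mathbf{Y})=\prod_{i=1}^{n-h} \varphi(Z_i) \prod_{1 \le i \le j \le n-h} \frac{1}{A(Z_i,Z_j)}.
\end{equation}
The letters $Z_i$ split into {\it groups}, namely single letters $\pm 1$ and adjacent pairs $(X_b^{-1},X_b)$. Each group is closed under taking reciprocals. We sort the factors of $\prod_{i<j}V(Y_j,Y_i)\,H(\mathbf{Y})$ as follows.

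\begin{enumerate}
\item The factors that link two different groups give the product of $V(Z,Y)/A(Z,Y)$, over $Y$ in the earlier and $Z$ in the later group. This product is $1$, since $A(Z,Y)=V(Z^{-1},Y)$.
\item A leader $X_a$ and any letter $Y_i$ of lower level give $V(X_a,Y_i)$.
\item A single letter $\epsilon$ by itself gives $\varphi(\epsilon)/A(\epsilon,\epsilon)=1/\varphi(\epsilon)$.
\item A pair of level $b$ and a leader $X_a$ with $a<b$ give $V(X_b,X_a)V(X_b^{-1},X_a)$.
\item A pair of level $b$, by itself and together with the leader $X=X_b$, gives
$$
\frac{V(X,X^{-1})\,\varphi(X^{-1})\varphi(X)}{A(X^{-1},X^{-1})A(X^{-1},X)A(X,X)} \cdot V(X^{-1},X)\,V(X,X)=V(X,X),
$$
where we have used \eqref{phi}.
\end{enumerate}
Every factor occurs exactly once in this list. Multiplying by $\prod_a V(X_a,X_a)$, we obtain \eqref{sorted}. This proves \eqref{general} and Theorem~\ref{main}. For $h=n$, the products in \eqref{reduced} are empty, which explains why $H$ is invisible for triangles.

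\medskip

{\it Proof of Corollary~\ref{Qenum}.} Multiply \eqref{general} by the denominator of $H(E_1,\ldots,E_n)$. For each $\kk$, both sides are then polynomials in $p,q,t,c_{\pm 1}$ and the $X_a^{\pm 1}$. Specialize $t=0$, $X_a=1$, $\omega=1$, $q=\sigma\sqrt{Q}$ and $p=(1-\sigma)\sqrt{Q}$. This gives $u=1$, $w=Q-2$, $V(1,1)=A(1,1)=Q$, $\widetilde{\omega}=\sqrt{Q}$ and $\varphi(E_i)=\sqrt{Q}\,(\id+\sigma\Delta_i)$. By the recursion, $F_h(\kk)=Q^h\MT_h^Q(\kk)$ and $\GT_h(\kk)$ are polynomials in $\kk$. Each $A(E_i,E_j)$ is a polynomial in the difference operators with constant term $Q$, and hence it is invertible on polynomials. Collecting the powers of $Q$ yields the formula. \qed

\section{The annihilating ideal}
\label{annihilator}

In this section we prove Theorem~\ref{ideal}. The operator in Corollary~\ref{Qenum} is a power series in the $\partial_i$ with non-zero constant term. So $\MT_h^Q(\kk)$ and $\GT_h(\kk)$ have the same annihilator, and we only consider the latter.

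Fix $h$, and let $0 \le d \le h+1$ with $d \equiv n \pmod 2$. We write $J(n,d)$ for the ideal generated by $e_j(x_1,\ldots,x_n)$, for all $j \ge 0$ that are odd or greater than $n-d$, and by $\gamma_{h+1}(x_1,\ldots,x_i)$ for $1 \le i<n$. Every $m=(m_1,\ldots,m_n) \in \{0,\ldots,h\}^n$ determines a path $d_n,d_{n-1},\ldots,d_0$ in $\{0,\ldots,h+1\}$ by
$$
d_n=d, \qquad d_{i-1}=\begin{cases} d_i-1 & \text{if } m_i<d_i,\\ d_i+1 & \text{if } m_i \ge d_i. \end{cases}
$$
Let $\mathcal{B}(n,d)$ be the set of all $m$ with $d_0=0$. We write $x^m=x_1^{m_1}\cdots x_n^{m_n}$ and $|m|=m_1+\dots+m_n$.

\begin{lem}
\label{span}
The monomials $x^m$ with $m \in \mathcal{B}(n,d)$ span $\mathcal{R}=\mathbb{C}[x_1,\ldots,x_n]/J(n,d)$.
\end{lem}

{\it Proof.} If $d>n$, then $e_0=1$ lies in the ideal. The case $n=d=0$ is also clear. So let $n \ge 1$ and $d \le n$, and use induction on $n$. As the odd $e_j$ vanish in $\mathcal{R}$, we have
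$$
\prod_{i=1}^{n-1} \frac{1+zx_i}{1-zx_i}=\frac{1-zx_n}{1+zx_n}
$$
in $\mathcal{R}[[z]]$. The coefficient of $z^{h+1}$ shows that $x_n^{h+1}=0$. It thus suffices to study the modules $\mathcal{R}_s=x_n^s\mathcal{R}/x_n^{s+1}\mathcal{R}$ for $0 \le s \le h$. Each of them is generated by $x_n^s$ over $\mathbb{C}[x_1,\ldots,x_{n-1}]$.

Put $e'_j=e_j(x_1,\ldots,x_{n-1})$, so that $e_j=e'_j+x_ne'_{j-1}$. Then $e'_j$ annihilates $\mathcal{R}_s$ whenever $j$ is odd or $j>n-d$. For $s<d$ this shows that $J(n-1,d-1)$ annihilates $\mathcal{R}_s$. Next, iterating the relation $e'_j=-x_ne'_{j-1}$ for $j=n,\ldots,n-d+1$ gives $0=e'_n=(-x_n)^de'_{n-d}$ in $\mathcal{R}$. For $s \ge d$, therefore, $e'_{n-d}$ annihilates $\mathcal{R}_s$ as well. Since $n-d-1$ is odd, so does all of $J(n-1,d+1)$. The induction hypothesis now gives the assertion. \qed

\medskip

From now on, $d$ is the element of $\{h,h+1\}$ that has the parity of $n$. Then $J(n,d)=J$, and we put $\mathcal{B}=\mathcal{B}(n,d)$. Let $\Omega \subseteq \mathbb{Z}^n$ be obtained from the admissible words without the letter $-1$ by writing $0$ for $1$ and $\pm a$ for $X_a^{\pm 1}$. Such a word is determined by its sequence of levels, in which each positive level occurs an odd number of times. Hence $|\Omega|$ is the coefficient of $z^n/n!$ in $\exp(z)\sinh(z)^h$, which is \eqref{dim}. Let $\delta=h(n-h)+\binom{h}{2}$.

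\begin{lem}
\label{mean}
We have $|\mathcal{B}|=|\Omega|$ and $\sum_{m \in \mathcal{B}}|m|=|\mathcal{B}|\,\delta/2$.
\end{lem}

{\it Proof.} Consider walks of length $n$ on the subsets of $\{0,\ldots,h\}$, in which each step removes or inserts one element. We let them start at $\{0,\ldots,h\}$ if $d=h+1$ and at $\{1,\ldots,h\}$ if $d=h$, and we let them end at $\emptyset$. The elements that are toggled, read backwards, form the level sequence of an element of $\Omega$, and this is a bijection. A set of size $d_i$ allows $d_i$ removals and $h+1-d_i$ insertions. These are also the numbers of values of $m_i$ that make the path go down and up, respectively. So each path $d_n,\ldots,d_0$ arises from as many walks as elements of $\mathcal{B}$. This proves the first assertion.

For a fixed path, the mean of $m_i$ at a step between the heights $j$ and $j+1$ is $j/2$ if the step goes down, and $(j+h)/2$ if it goes up. Suppose $d=h+1$. There are $(n-h-1)/2$ up steps. Reversing a walk and complementing its sets replaces $j$ by $h-j$, so the mean of $j$ over all steps of all walks is $h/2$. The mean of $|m|$ is therefore $nh/4+h(n-h-1)/4=\delta/2$. The case $d=h$ follows from this, because $\mathcal{B}(n+1,h+1)=\mathcal{B}(n,h) \times \{0,\ldots,h\}$ and because $\delta$ grows by $h$ when $n$ grows by one. \qed

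\begin{lem}
\label{lower}
Each of the given generators of $J$ agrees on $\Omega$ with a polynomial of smaller degree. The matrix $(y^m)_{y \in \Omega,\,m \in \mathcal{B}}$ is invertible.
\end{lem}

{\it Proof.} Let $y \in \Omega$. By admissibility,
$$
\prod_{j=1}^n (1+zy_j) \Big/ \prod_{a=1}^h (1+za)
$$
is an even polynomial in $z$ of degree at most $n-h$. Similarly, for each $i$, the product $\prod_{j \le i}(1+zy_j)/(1-zy_j)$ cancels down to $\prod_{a \in S}(1+za)/(1-za)$ for some $S \subseteq \{1,\ldots,h\}$. Therefore
$$
\prod_{a=1}^h (1-za) \prod_{j=1}^i \frac{1+zy_j}{1-zy_j}
$$
is a polynomial in $z$ of degree at most $h$. The vanishing coefficients of these two series give the first assertion. Since the generators are homogeneous, Lemma~\ref{span} and induction on the degree show that the $x^m$ with $m \in \mathcal{B}$ span the space of all functions on $\Omega$. The matrix is square by Lemma~\ref{mean}. \qed

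\medskip

{\it Proof of Theorem~\ref{ideal}.} In Theorem~\ref{sum}, take $(t,u,w)=(1,0,0)$, $\omega=1$ and $X_a=\exp(a\eta)$, where $\eta$ is a formal variable. We obtain
$$
G(\kk)=\sum_{y \in \Omega} c(y)\exp\big(\eta\,(y_1k_1+\dots+y_nk_n)\big),
$$
which is a Laurent series in $\eta$ whose coefficients are polynomials in $\kk$. For every $\kk \in \mathbb{Z}^n$ it is a power series with constant term $\GT_h(\kk)$, since $F_h(\kk)$ is a Laurent polynomial in the $X_a$. Hence this is also true identically in $\kk$.

Let $R$ be one of the generators of $J$, of degree $r$. By Lemma~\ref{lower}, it agrees on $\Omega$ with some $\sum_{s<r}R_s$, where $R_s$ is homogeneous of degree $s$. Then
$$
R(\partial_1,\ldots,\partial_n)\,G=\sum_{s<r}\eta^{r-s}R_s(\partial_1,\ldots,\partial_n)\,G.
$$
Setting $\eta=0$, we see that $J$ annihilates $\GT_h(\kk)$. In view of Lemma~\ref{span}, it remains to show that the polynomials $\partial^m\GT_h(\kk)$, $m \in \mathcal{B}$, are linearly independent.

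To this end we compute the order of the pole of $c(y)$ at $\eta=0$. In \eqref{entry}, every factor $f(Y,Z)=Y/(Y-Z)$ has a simple pole, and $\kappa(X_b)=1/(2-X_b-X_b^{-1})$ has a double pole. So the letter $1$ contributes $h$, the letter $X_b$ contributes $h-b$, and the letter $X_b^{-1}$ contributes $h+b$. The total is $h(n-h)+\binom{h}{2}=\delta$ for every $y \in \Omega$. Now consider the matrix with entries
$$
(\partial^{m+m'}G)(0)=\eta^{|m|+|m'|}\sum_{y \in \Omega} y^m\,c(y)\,y^{m'}, \qquad m,m' \in \mathcal{B}.
$$
Its determinant is
$$
\eta^{2\sum_{m \in \mathcal{B}}|m|}\,\det(y^m)^2\prod_{y \in \Omega}c(y).
$$
By Lemmas~\ref{mean} and~\ref{lower}, this series has order exactly $0$ in $\eta$. The entries are power series in $\eta$, and so the matrix remains invertible at $\eta=0$. There its entries are $(\partial^{m'}\partial^m\GT_h)(0)$, which proves the linear independence. \qed

\medskip

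We have also shown that the $x^m$, $m \in \mathcal{B}$, form a basis of $\mathbb{C}[x_1,\ldots,x_n]/J$. Thus the Hilbert series is $\sum_{m \in \mathcal{B}}z^{|m|}$. For $h=n$ the basis consists of the monomials with $m_i<i$, the usual basis of the coinvariant algebra. For $(h,n)=(2,4)$ the Hilbert series is $1+3z+6z^2+6z^3+3z^4+z^5$.

\section{Some further remarks}
\label{further}

\begin{enumerate}

\item In \cite{fsa}, the terms $uX_a^{-1}$ in the weight are replaced by $vX_a^{-1}$, with an independent parameter $v$. Choose $z$ with $z^2=v/u$, and substitute $X_a=zX'_a$. This multiplies the weight of a trapezoid by $z^{\Sigma_h-\Sigma_0}$, and it replaces both $u$ and $v$ by $uz=v/z$. Hence Theorem~\ref{main} covers independent $u$ and $v$, provided that the top row receives the additional weight $z^{\Sigma_0}$. For triangles this weight is $1$.

\item For trapezoids, the additional weight cannot be omitted in general. Lemmas~\ref{meaning} and~\ref{exponential} remain valid with $v_{10}=v$. Take $t=0$ and $\omega=1$. Two applications of Lemma~\ref{exponential} show that the coefficient of
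$$
X_1^{k_1}\,X_2^{k_2}\,(X_1X_2)^{-k_3}\,X_2^{k_4}\,X_1^{k_5}
$$
in $F_2(k_1,\ldots,k_5)$ comes only from the two terms of $F_1$ with bases $(X_1,1,X_1^{-1},X_1)$ and $(X_1,X_1^{-1},1,X_1)$. Up to a non-zero factor, it is
\begin{multline*}
\qquad V(1,1)\left(U(1,X_1^{-1})\,U(1,X_1)-U(X_1^{-1},1)\,U(X_1,1)\right)\\
=(u+v+w)\,w\,(v-u)\,(X_1+X_1^{-1}-2).
\end{multline*}
By Theorem~\ref{sum}, this exponential does not occur in $\GT_2(\kk;\widetilde{\omega})$, whatever $\widetilde{\omega}$ is. So if $(u-v)\,w\,(u+v+w) \not= 0$, no function of the shift operators transforms the one generating function into the other.

\item We leave two questions open. Is there an analogue of Theorem~\ref{main} for halved monotone trapezoids, which would extend the formula of \cite{halved}? Is there a bijective proof of Theorem~\ref{main} with its denominator cleared, along the lines of the proof of \eqref{original} in \cite{fk}?

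\end{enumerate}

\end{document}
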